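\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Emp}[Thm]{}
\numberwithin{equation}{section}

\newcommand{\fk}{\mathsf k}
\newcommand{\fK}{\mathsf K}
\newcommand{\g}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}
\newcommand{\CO}{\mathcal O}
\newcommand{\CI}{\mathcal I}
\newcommand{\CN}{\mathcal N}
\newcommand{\br}{\mathbf r}
\newcommand{\gm}{\gamma}
\newcommand{\dt}{\delta}
\newcommand{\bs}{\backslash}
\newcommand{\ov}{\overline}
\newcommand{\fin}{{\operatorname{fin}}}
\newcommand{\rs}{{\operatorname{rs}}}
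\newcommand{\Fl}{\mathcal F\ell}
\newcommand{\St}{\operatorname{St}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}

\begin{document}

\title[Affine $S$-cells by a dimension count]
{Affine $S$-cells by a finite-dimensional count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Finkelberg, Kazhdan and Varshavsky on
$S$-cells in affine Weyl groups. The proof computes the dimension of one
finite-dimensional constructible set in two ways.
\end{abstract}
\maketitle

\tableofcontents

\section*{Introduction}

\begin{Emp}
{\bf Finite and affine $S$-cells.}
A finite Weyl group is a disjoint union of $S$-cells, one for each nilpotent
orbit. By the work of Steinberg~\cite{St}, the cells have two descriptions. The
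first uses a generic element of the intersection of the nilradicals of two Borel
subalgebras. The second uses the generic relative position of two irreducible
components of a Springer fiber.

Lusztig~\cite{Lu} carried both descriptions over to affine Weyl groups and
conjectured that they still agree. Finkelberg, Kazhdan and Varshavsky~\cite{FKV}
proved this for generic elements, by means of the infinite-dimensional geometry
of~\cite{BKV}. We give an elementary proof of their theorem, under the same
hypotheses. The next three subsections recall what is needed to state it.
\end{Emp}

\begin{Emp} \label{E:setup}
{\bf Affine Steinberg fibers.}
(a) Throughout, $\fk$ is an algebraically closed field and $G$ is a connected
reductive $\fk$-group of rank $\ell$. We fix a Borel subgroup $B=TU$, and write
$R$ for the root system and $W_\fin$ for the Weyl group. The order of $W_\fin$ is
assumed to be invertible in $\fk$. Let $\g\supset\ft$ be the Lie algebras of
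$G\supset T$, and $\chi\colon\g\to\fc\simeq\mathbb A^\ell$ the Chevalley map. We
write $g\cdot y$ for $\Ad_g(y)$.

(b) Put $\CO=\fk[\![t]\!]$ and $F=\fk(\!(t)\!)$. Let $I\subset G(F)$ be the
Iwahori subgroup defined by $B$, let $\CI$ be its Lie algebra, and let $\CI^+$ be
the Lie algebra of its prounipotent radical. Put $\Fl=G(F)/I$, and let $W$ be the
extended affine Weyl group. For $\gm\in\g(F)$ and $x\in W$, set
\[
\Fl_\gm=\{gI\mid \gm\in g\cdot\CI^+\},\qquad
\St_\gm=\Fl_\gm\times\Fl_\gm,\qquad
\CI(x)^+=\CI^+\cap x\cdot\CI^+ .
\]
The pairs in $\St_\gm$ that are in relative position $x$ form a locally closed
subset $\St^x_\gm$.

(c) We describe all spaces by their $\fk$-points, with the Zariski topology, and
put $\dim\emptyset=-\infty$. The bounds and the constructible sets used below are
compatible with extensions of the algebraically closed field $\fk$, so the
results also hold for geometric points.
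\end{Emp}

\begin{Emp} \label{E:gkm}
{\bf Root valuation strata} (see~\cite{GKM}).
(a) Put $m=|W_\fin|^2$, $s=t^{1/m}$, $E=\fk(\!(s)\!)$ and $\CO_E=\fk[\![s]\!]$,
with $\val(t)=1$. Fix a primitive $m$-th root of unity $\xi$, and let $\sigma$ be
the automorphism $s\mapsto\xi s$ of $E$. For $w\in W_\fin$ and
$\br\colon R\to\mathbb Q_{>0}$, set
\begin{gather*}
\fh_w=\{z\in\ft(\CO_E)\mid w\sigma(z)=z\},\qquad
\fh_w^+=\fh_w\cap s\,\ft(\CO_E),\\
\ft_{w,\br}=\{\gm\in\fh^+_w\mid \val\alpha(\gm)=\br(\alpha)
\text{ for all }\alpha\in R\}.
\end{gather*}
Thus $\ft_{w,\br}$ is open in a closed linear subspace of $\fh_w^+$. If it is
non-empty, $(w,\br)$ is a \emph{GKM pair}. The pair is \emph{minimal} if
$\ft_{w,\br}$ is open (equivalently, dense) in $\fh_w^+$. Each $w$ occurs in
exactly one minimal pair.

(b) The sets $\fc_{w,\br}=\chi(\ft_{w,\br})\subset\fc(\CO)$ and
$\CN_{w,\br}=\chi^{-1}(\fc_{w,\br})\subset\g(F)$ depend only on the
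$W_\fin$-orbit $[w,\br]$ of the pair. The $\CN_{w,\br}$ stratify the set of
topologically nilpotent regular semisimple elements. For $x\in W$, exactly one of
them meets $\CI(x)^+$ in a dense (equivalently, non-empty open) subset. Its class
$[w,\br]$ is denoted by $\pi(x)$, and the conjugacy class of $w$ by $\ov\pi(x)$.

(c) Put $d_\br=\sum_{\alpha\in R}\br(\alpha)$ and
$\dt_{w,\br}=\frac12(d_\br-\ell+\dim\ft^w)$. The dimension formula of
Kazhdan--Lusztig and Bezrukavnikov~\cite{KL,Be} states that
\begin{equation} \label{Eq:BKL}
\dim\Fl_\gm=\dt_{w,\br}\quad\text{for all }\gm\in\CN_{w,\br}.
\end{equation}
\end{Emp}

\begin{Emp} \label{E:conj}
{\bf Lusztig's conjectures.}
In this language, the predictions of~\cite[3.3, 2.3, 2.4]{Lu} are as follows.

(a) All values of $\pi$ are minimal.

(b) If $[w,\br]$ is minimal and $\gm\in\CN_{w,\br}$, then $\St^x_\gm$ has the
full dimension $2\dt_{w,\br}$ exactly when $\pi(x)=[w,\br]$.

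(c) Every conjugacy class of $W_\fin$ is a value of $\ov\pi$.

(d) For semisimple $G$, the finite fibers of $\ov\pi$ are those over the elliptic
classes.
\end{Emp}

We reprove the main result of~\cite{FKV}, which is (a) together with (b) for
generic $\gm$. Statements (c) and (d) follow from it (Corollary~\ref{C:cells}).

\begin{Thm}[{\cite[Theorems 3.8 and 4.9]{FKV}}] \label{T:main}
Let $x\in W$.

(a) The class $\pi(x)$ is minimal.

(b) Let $[w,\br]$ be minimal. There is a dense open subset
${}^x\fc_{w,\br}\subset\fc_{w,\br}$ whose preimage ${}^x\CN_{w,\br}$ is dense in
$\CN_{w,\br}$, and such that every $\gm\in{}^x\CN_{w,\br}$ satisfies
\[
\dim\St^x_\gm=2\dt_{w,\br}\ \text{ if }\pi(x)=[w,\br],\qquad
\dim\St^x_\gm<2\dt_{w,\br}\ \text{ if }\pi(x)\ne[w,\br].
\]
\end{Thm}

\begin{Emp}
{\bf Strategy.}
Consider the solutions of the equation $g\cdot v=\gm$, where $g\in G(F)$,
$v\in\CI(x)^+$ and $\gm\in\ft_{w,\br}$. For fixed $\gm$ they form a principal
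bundle over $\St^x_\gm$. For fixed $v$ they form finitely many cosets of a torus.
Two short lemmas allow us to bound $g$ and to truncate all three variables.
Comparing the two projections of the resulting finite-dimensional set gives the
identity~\eqref{Eq:main}, from which both parts of the theorem can be read off.
\end{Emp}

\begin{Emp}
{\bf Relation to earlier work.}
(a) The identity~\eqref{Eq:main} is a global counterpart of the pointwise
formula~\cite[Proposition 4.5]{FKV}, and the idea of combining such a formula
with~\eqref{Eq:BKL} comes from that paper. The simplification lies in the proof
of the identity. In~\cite{FKV} the proof passes through the affine Springer
resolution and the codimensions of the strata in $\CI^+$. It relies on the
codimension formula of~\cite{GKM}, and on four ingredients from~\cite{BKV}: the
dimension theory of placid stacks, the flatness of the Chevalley map on the
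Iwahori subalgebra, an atlas for the quotient of $\CN_{w,\br}$ by the loop group,
and the finite presentation of the family of affine Springer fibers modulo a
lattice. We use none of these. Our only input about affine Springer fibers
is~\eqref{Eq:BKL}, and for Theorem~\ref{T:main} even this can be avoided.

(b) Our count imitates the Weyl integration formula. Lemma~\ref{L:tube} is a
Hensel-type statement of the kind used for the change of variables in motivic
integration~\cite{DL} and in~\cite{GKM}. Lemma~\ref{L:bounded} is a form of
Harish-Chandra's compactness principle~\cite{HC}; for a single $\gm$ it goes back
to~\cite{KL}. Orbital integrals were applied to components of affine Springer
fibers by Tsai~\cite{Ts}.

(c) According to~\cite{FKV}, Yun obtained similar results independently and
communicated them privately; we have not seen that argument. Elements of minimal
strata are the shallow elements of~\cite{Y}. We do not address
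Conjecture~\ref{E:conj}(b) for non-generic $\gm$; see~\cite[Section 6]{FKV} and,
for recent related evidence,~\cite{BH}.
\end{Emp}

\begin{Emp}
{\bf Plan.}
Section~\ref{S:tori} contains the preliminary lemmas. In Section~\ref{S:proof} we
state the identity and deduce the theorem, and in Section~\ref{S:count} we prove
the identity. The proof is then complete. Section~\ref{S:lax} is a supplement,
which shows how to do without~\eqref{Eq:BKL}.
\end{Emp}

\section{Twisted tori} \label{S:tori}

From now on $(w,\br)$ is a GKM pair, and we write $\fh,\fh^+,d,\dt$ for
$\fh_w,\fh_w^+,d_\br,\dt_{w,\br}$.

\begin{Emp} \label{E:conv}
{\bf Conventions.}
(a) A subset $C$ of an $\CO$-lattice $L$ is a \emph{cylinder} if it is the
preimage of a constructible set $\ov C\subset L/L'$, for some sublattice $L'$ of
finite colength. We put $\codim_LC=\dim L/L'-\dim\ov C$. A cylinder is dense if
and only if its codimension is zero. In a finite partition of $L$ into cylinders,
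exactly one part is dense.

(b) A subset of $G(E)$ or $\g(E)$ is \emph{bounded} if the valuation of each
regular function is bounded below on it.

(c) Regular semisimple elements of $\g(F)$ with the same image under $\chi$ are
$G(F)$-conjugate. Indeed, their transporter is a torsor under a torus, and tori
over $F$ have trivial $H^1$ (see~\cite[Chapter X, \S7]{Se}).
\end{Emp}

\begin{Emp} \label{E:model}
{\bf A model of the loop group.}
(a) Write $w$ as a product of simple reflections, and let $\dot w\in N_G(T)$ be
the product of their Tits lifts. Then $\dot w^m=1$. So $\dot w$ is semisimple,
and $\dot w=\lambda(\xi)$ for a cocharacter $\lambda$ of a maximal torus
containing it. Put $\theta=\Ad_{\dot w}\circ\sigma$. Since
$\sigma(\lambda(s))=\lambda(s)\dot w$, conjugation by $\lambda(s)$ gives
isomorphisms
\[
G(E)^\theta\simeq G(F),\qquad \g(E)^\theta\simeq\g(F).
\]
They preserve $\chi$ and boundedness, and we treat them as identifications. Then
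$\fh\subset\g(F)$, and $\CN_{w,\br}=G(F)\cdot\ft_{w,\br}$ by~\ref{E:conv}(c).

(b) Each element of $\ft_{w,\br}$ has centralizer $H=T(E)^\theta$ in $G(F)$. This
group contains
\[
H_0=T(\CO_E)^\theta\quad\text{and}\quad
\Lambda=\{\nu(t)\mid\nu\in X_*(T)^w\}.
\]
A bounded subset of $H$ lies in finitely many cosets of $H_0$, and a bounded
subset of $\Lambda$ is finite.

(c) The fixed points of a finite group of invertible order on a smooth scheme
form a smooth scheme~\cite[Proposition 3.4]{Ed}. Hence
$\mathcal P=(\Res_{\CO_E/\CO}G)^\theta$ and
$\mathcal H=(\Res_{\CO_E/\CO}T)^\theta$ are smooth group schemes over $\CO$, with
Lie algebras $\fp=\g(\CO_E)^\theta$ and $\fh$. For $n\ge1$, let $K_n$ be the
kernel of $\mathcal P(\CO)\to\mathcal P(\CO/t^n)$. By smoothness, the group
$H_0/(H_0\cap K_n)=\mathcal H(\CO/t^n)$ has dimension $n\ell$, and
$K_n/K_{2n}\simeq t^n\fp/t^{2n}\fp$. If $\kappa\in K_n$ corresponds to
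$y\in t^n\fp$, then $\kappa$ acts on $\fp/t^{2n}\fp$ as $1+\ad y$.

(d) We have $\fp=\fh\oplus\fm$, where
$\fm=(\bigoplus_\alpha\g_\alpha(\CO_E))^\theta$. For $\gm\in\ft_{w,\br}$, the
lattice
\[
M=\fh+[\gm,\fp]=\fh\oplus
\Big(\bigoplus_{\alpha\in R}t^{\br(\alpha)}\g_\alpha(\CO_E)\Big)^\theta
\]
does not depend on $\gm$. The determinant of $\ad\gm$ on $\fm$ is
$\prod_\alpha\alpha(\gm)$. Therefore $\dim\fp/M=d$, and in particular
$t^d\fp\subset M$.
\end{Emp}

\begin{Lem} \label{L:tube}
If $n>d$ and $\gm\in\ft_{w,\br}$, then $K_n\cdot(\gm+t^n\fh)=\gm+t^nM$.
\end{Lem}

\begin{proof}
Let $i\ge n$, and let $\kappa\in K_i$ correspond to $y\in t^i\fp$. Since
$t^{i+n}\fp\subset t^{i+1}M$, we have
\[
\kappa\cdot u\equiv u-[\gm,y]\pmod{t^{i+1}M}
\qquad\text{for all }u\in\gm+t^n\fp.
\]
For $i=n$, this gives the inclusion ``$\subset$''. Since
$t^iM=t^i\fh+[\gm,t^i\fp]$, it also shows that each element of $\gm+t^n\fh+t^iM$
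is moved into $\gm+t^n\fh+t^{i+1}M$ by some element of $K_i$. Apply this for
$i=n,n+1,\dots$. The product of the elements used converges in $K_n$, which gives
the opposite inclusion.
\end{proof}

\begin{Lem} \label{L:bounded}
For every lattice $V\subset\g(F)$ there is a bounded set $\Omega_0\subset G(F)$
with the following property: if $g\in G(F)$ and $g^{-1}\cdot\gm\in V$ for some
$\gm\in\ft_{w,\br}$, then $g\in\Lambda\Omega_0$.
\end{Lem}

\begin{proof}
All bounds below are independent of $g$ and $\gm$. By the Iwasawa decomposition,
$g=\tau u\kappa$ with $\tau\in T(E)$, $u\in U(E)$ and $\kappa\in G(\CO_E)$. Then
$u^{-1}\cdot\gm=\kappa g^{-1}\cdot\gm$ is bounded. The map
$(u,z)\mapsto u^{-1}\cdot z$ is an isomorphism of varieties
$U\times\ft^\rs\to\ft^\rs+\Lie U$, where $\ft^\rs$ is the regular part of $\ft$.
So the coordinates of $u$ are fixed polynomials in the coordinates of
$u^{-1}\cdot\gm$ and in the elements $\alpha(\gm)^{-1}$, whose valuations are
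fixed. Hence $u$ is bounded.

As $X_*(T)/mX_*(T)$ is finite, we can now write $g=\mu(t)b$ with $\mu\in X_*(T)$
and $b$ bounded. The equality $\theta(g)=g$ gives
$(\mu-w\mu)(t)=\theta(b)b^{-1}$, which is bounded. Thus $\mu-w\mu$ takes finitely
many values, that is, $\mu$ lies in finitely many cosets of $X_*(T)^w$.
\end{proof}

The last lemma serves only to transfer the word ``generic'' from $\ft_{w,\br}$ to
$\fc_{w,\br}$.

\begin{Lem} \label{L:image}
If $S\subset\ft_{w,\br}$ is a cylinder, then so is $\chi(S)\subset\fc(\CO)$.
\end{Lem}

\begin{proof}
The Jacobian of $\ft\to\fc$ is a non-zero multiple of $\prod_{\alpha>0}\alpha$.
So, in an $\CO$-basis of $\fh$, the Jacobian of the polynomial map
$\chi\colon\fh\to\fc(\CO)=\CO^\ell$ has constant valuation $j$ on $\ft_{w,\br}$.
Take $n>j$ with $S+t^n\fh=S$. By Hensel's lemma,
$\chi(\gm+t^n\fh)\supset\chi(\gm)+t^{n+j}\CO^\ell$ for $\gm\in S$. Hence
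$\chi(S)$ is the preimage of its reduction modulo $t^{n+j}$, which is
constructible by Chevalley's theorem.
\end{proof}

\section{Proof of Theorem~\ref{T:main}} \label{S:proof}

\begin{Emp} \label{E:not}
{\bf Notation.}
(a) Fix $x\in W$. Put $V=\CI(x)^+$, $J=I\cap xIx^{-1}$ and $\fj=\Lie J$. Then $J$
preserves $V$, and $\dim\fj/V=\ell$. The map $gJ\mapsto(gI,gxI)$ gives an
identification
\[
\St^x_\gm=\{gJ\in G(F)/J\mid g^{-1}\cdot\gm\in V\}.
\]

(b) For $e\in\{-\infty,0,1,2,\dots\}$, put
\[
S_e=\{\gm\in\ft_{w,\br}\mid\dim\St^x_\gm=e\},\qquad
V_e=V\cap\big(G(F)\cdot S_e\big).
\]
By (a), the set $V_e$ is non-empty if and only if $e\ge0$ and $S_e\ne\emptyset$.
\end{Emp}

\begin{Prop} \label{P:count}
(a) The non-empty sets $S_e$ form a finite partition of $\ft_{w,\br}$ into
cylinders.

(b) Each non-empty $V_e$ is a cylinder, and
\begin{equation} \label{Eq:main}
\codim_VV_e=\codim_{\fh^+}S_e+(2\dt-e).
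\end{equation}
\end{Prop}

We postpone the proof to Section~\ref{S:count} and first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{T:main}]
By~\eqref{Eq:BKL}, the set $S_e$ is empty for $e>2\dt$. So both summands on the
right of~\eqref{Eq:main} are non-negative, and therefore
\begin{equation} \label{Eq:dense}
V_e\text{ is dense in }V\iff
e=2\dt\text{ and }S_e\text{ is dense in }\fh^+.
\end{equation}
Now $V\cap\CN_{w,\br}$ is the finite union of the sets $V_e$. Hence
\emph{$\pi(x)=[w,\br]$ if and only if $S_{2\dt}$ is dense in $\fh^+$}. In that
case $\ft_{w,\br}$ is dense in $\fh^+$ as well, which proves (a).

Let $(w,\br)$ be minimal. Then exactly one of the sets $S_e$ is dense in $\fh^+$.
By the above, its index satisfies $e=2\dt$ if $\pi(x)=[w,\br]$, and $e<2\dt$
otherwise. The set $\chi(S_e)$ is dense in $\fc_{w,\br}$, and is a cylinder by
Lemma~\ref{L:image}. So it contains a dense open subset ${}^x\fc_{w,\br}$ of
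$\fc_{w,\br}$. The preimage ${}^x\CN_{w,\br}$ is $G(F)$-invariant and meets the
irreducible set $\ft_{w,\br}$ in a non-empty open subset, so it is dense in
$\CN_{w,\br}$. Each $\gm\in{}^x\CN_{w,\br}$ is conjugate to an element of $S_e$
by~\ref{E:conv}(c), whence $\dim\St^x_\gm=e$. This proves~(b).
\end{proof}

The deduction of Conjectures~\ref{E:conj}(c),(d) is a variant of that
in~\cite[Corollary 4.10]{FKV}.

\begin{Cor} \label{C:cells}
The set $\ov\pi^{-1}([w])$ is non-empty. It is finite if and only if
$X_*(T)^w=0$; for semisimple $G$, this means that $w$ is elliptic.
\end{Cor}

\begin{proof}
Let $(w,\br)$ be minimal, so that $\ov\pi^{-1}([w])=\pi^{-1}([w,\br])$.
Lemma~\ref{L:bounded}, applied to $\CI^+$, gives a finite union $Y$ of Schubert
varieties such that $\Fl_\gm\subset\Lambda Y$ for all $\gm\in\ft_{w,\br}$. Then
$Y_\gm=\Fl_\gm\cap Y$ has dimension $\dt$ by~\eqref{Eq:BKL}.

For $\nu\in\Lambda$, let $A_\nu\subset W$ be the finite set of relative positions
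occurring in $Y\times\nu Y$. Choose $\gm\in\ft_{w,\br}$ lying in
${}^x\CN_{w,\br}$ for all $x\in A_\nu$. Since
$Y_\gm\times\nu Y_\gm\subset\St_\gm$ has dimension $2\dt$, the theorem shows that
$A_\nu$ meets $\pi^{-1}([w,\br])$. This set is therefore non-empty. It is infinite
if $\Lambda\ne1$, because the set of $\nu$ with $A_\nu$ containing a given $x$ is
bounded, hence finite. If $\Lambda=1$, then $\St_\gm\subset Y\times Y$ for all
$\gm\in\ft_{w,\br}$, so $\pi^{-1}([w,\br])\subset A_1$.
\end{proof}

\section{Proof of Proposition~\ref{P:count}} \label{S:count}

\begin{Emp} \label{E:trunc}
{\bf Truncation.}
Take $\Omega_0$ as in Lemma~\ref{L:bounded}. Let $\Omega\supset H_0\Omega_0$ be
the preimage in $G(F)$ of a finite union of Schubert varieties, so that
$I\Omega I=\Omega$. As $\Omega$ is bounded, we can choose first $n>d$ and then
$N$ so that $K_n\subset I$ and
\begin{equation} \label{Eq:levels}
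K_n\subset gJg^{-1},\qquad
g\cdot t^NV\subset t^nM\subset t^n\fp\subset g\cdot V
\qquad\text{for all }g\in\Omega.
\end{equation}
The quotients $\Omega/J$ and $K_n\bs\Omega$ are varieties of finite type over
$\fk$. A bar will denote reduction modulo $t^n\fh$ in $\fh^+$, and modulo $t^NV$
in $V$. Since $n>d$, the set $\ft_{w,\br}$ is stable under translation by
$t^n\fh$.
\end{Emp}

\begin{Emp} \label{E:parta}
{\bf Proof of (a).}
By~\eqref{Eq:levels}, we have a well-defined variety
\[
X=\{(\ov\gm,gJ)\in\ov\ft_{w,\br}\times\Omega/J\mid g^{-1}\cdot\gm\in V\}.
\]
Its fiber over $\ov\gm$ is $X_{\ov\gm}=\St^x_\gm\cap\Omega/J$. By
Lemma~\ref{L:bounded}, the $\Lambda$-translates of $X_{\ov\gm}$ cover
$\St^x_\gm$, and a bounded set meets only finitely many of them. Hence
$\dim\St^x_\gm=\dim X_{\ov\gm}$. The dimension of the fibers of a morphism of
varieties is a constructible function, so (a) follows, with $S_e+t^n\fh=S_e$.
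\end{Emp}

\begin{Emp}
{\bf The incidence set.}
To prove (b), fix $e\ge0$ such that $S=S_e$ is non-empty, and put
\[
Z=\{(\ov\gm,K_ng,\ov v)\in\ov S\times(K_n\bs\Omega)\times\ov V\mid
g\cdot v\in\gm+t^nM\}.
\]
By Lemma~\ref{L:tube} and~\eqref{Eq:levels}, the condition does not depend on the
representatives $\gm,g,v$. It is polynomial in finitely many of their Laurent
coefficients, so $Z$ is constructible. We compute $\dim Z$ in two ways.
\end{Emp}

\begin{Emp}
{\bf The first projection.}
By~\eqref{Eq:levels}, the rule $(\ov\gm,K_ng,\ov v)\mapsto(\ov\gm,gJ)$ maps $Z$ to
the part of $X$ above $\ov S$. This part has dimension $\dim\ov S+e$. Let
$(\ov\gm,gJ)$ be one of its points. To give a point of the fiber, we first choose
any $K_ng'$ in the homogeneous space $K_n\bs gJ$, which has dimension
$\dim(g\cdot\fj/t^n\fp)$. We then choose any $g'\cdot v$ in the affine space
$(\gm+t^nM)/(g\cdot t^NV)$. So the fiber has dimension
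\[
\dim\frac{g\cdot\fj}{t^n\fp}+\dim\frac{t^nM}{g\cdot t^NV}
=\dim\frac{\fj}{t^NV}-\dim\frac{\fp}{M}=\dim\ov V+\ell-d.
\]
Consequently,
\begin{equation} \label{Eq:first}
\dim Z=\dim\ov S+e+\dim\ov V+\ell-d.
\end{equation}
\end{Emp}

\begin{Emp}
{\bf The second projection.}
Now project $Z$ to $\ov V$. For $v\in V$, put
$Q_v=\{g\in G(F)\mid g\cdot v\in S\}$. By Lemma~\ref{L:tube}, we have
$g\cdot v\in S+t^nM$ if and only if $K_ng$ meets $Q_v$. Moreover, $\ov\gm$ is
determined by $g\cdot v$, because $\fh\cap t^nM=t^n\fh$. Thus the fiber over
$\ov v$ projects bijectively onto the image of $Q_v\cap\Omega$ in $K_n\bs\Omega$.
In particular, it is empty if $v\notin V_e$.

Let $v\in V_e$. Only finitely many elements of $S$ are conjugate to $v$, so $Q_v$
is a finite non-empty union of cosets $Hg_i$. By Lemma~\ref{L:bounded}, we may
take $g_i\in\Omega_0$. Hence $Q_v\cap\Omega$ contains the coset $H_0g_1$. Being
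bounded, it is also contained in finitely many cosets $H_0g$. The image of any
such coset in $K_n\bs G(F)$ has dimension $n\ell$ by~\ref{E:model}(c), so the
fiber has dimension $n\ell$.

It follows that $V_e$ is the full preimage in $V$ of the image of $Z$. So $V_e$
is a cylinder, and
\begin{equation} \label{Eq:second}
\dim Z=\dim\ov V_e+n\ell.
\end{equation}
\end{Emp}

\begin{Emp}
{\bf Conclusion.}
Since $\fh/\fh^+=\ft^w$, we have $\dim\ov S=n\ell-\dim\ft^w-\codim_{\fh^+}S$.
Comparing~\eqref{Eq:first} with~\eqref{Eq:second}, we obtain
\[
\dim\ov V-\dim\ov V_e=\codim_{\fh^+}S+(d-\ell+\dim\ft^w)-e,
\]
which is~\eqref{Eq:main}. \qed
\end{Emp}

\section{Avoiding the dimension formula} \label{S:lax}

The proof of Theorem~\ref{T:main} used~\eqref{Eq:BKL} for two purposes: to see
that $e\le2\dt$ when $S_e$ is dense, and to obtain the implication
``$\Rightarrow$'' in~\eqref{Eq:dense}. The first follows at once
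from~\eqref{Eq:main}. The second follows from~\eqref{Eq:main} and the proposition
below. We prove it with a Lax equation of Adler--Kostant--Symes type
(compare~\cite{Ad}).

\begin{Prop}
If $V_e$ is dense in $V$, then $S_e$ is dense in $\fh^+$.
\end{Prop}

\begin{proof}
Our assumption on the characteristic provides a non-degenerate invariant
symmetric form $(\,,\,)$ on $\g$. Let $\langle y,z\rangle$ be the constant term of
the Laurent series $(y,z)$. In $\g(F)$ we have $(\CI^+)^\perp=\CI$ and
$V^\perp=\CI+x\cdot\CI$.

\emph{Step 1: the generic point.}
Let $\fK$ be a separable closure of the function field of $V$. A subscript $\fK$
means that power series have coefficients in $\fK$. Let $v\in V_\fK$ be the
generic point. Derivations $D$ of $\fK/\fk$ act on series coefficientwise. The
coordinates of $v$ form a separating transcendence basis of $\fK$, so every
element of $V_\fK$ has the form $Dv$.

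Since $V_e$ is dense, $\chi(v)=\chi(\gm)$ for some $\ov\fK$-point $\gm$ of $S_e$
(see Lemma~\ref{L:image} and~\ref{E:setup}(c)). As $\ft^\rs$ is a
$W_\fin$-torsor over its image in $\fc$, the point $\gm$ is defined over an
extension of $\fK(\!(t)\!)$ of degree dividing $m$. Such an extension is tame,
hence contained in $\fK(\!(s)\!)$. So $\gm\in\fh^+_\fK$, and by Hilbert's
Theorem~90 we have $v=g\cdot\gm$ with $g\in G(\fK(\!(s)\!))$.

\emph{Step 2: a conormal vector.}
Suppose that $S_e$ is not dense. Then $f(\gm)=0$ for a non-zero polynomial $f$
over $\fk$ in finitely many coordinates on $\fh^+$. Take $f$ of least degree.
Since $\fk$ is perfect, $df_\gm\neq0$. Write $df_\gm=\langle y_0,-\rangle$, where
$y_0\in s^{-1}\ft(\fK[s^{-1}])$ is non-zero and $\theta$-invariant. The
coefficients of $y_0$ are polynomials in those of $\gm$. The element
$y=g\cdot y_0$ commutes with $v$. It is $\theta$-invariant, because
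$g^{-1}\theta(g)$ centralizes $\gm$ and so lies in $T$.

For a derivation $D$, put $\eta=(Dg)g^{-1}$. Then
\begin{equation} \label{Eq:der}
Dv=[\eta,v]+g\cdot D\gm,\qquad Dy=[\eta,y]+g\cdot Dy_0.
\end{equation}
Hence $\langle y,Dv\rangle=\langle y_0,D\gm\rangle=D(f(\gm))=0$ for all $D$. So
$y$ is orthogonal to $V_\fK$, that is, $y=a+b$ with $a\in\CI_\fK$ and
$b\in x\cdot\CI_\fK$.

\emph{Step 3: the Lax equation.}
The element $[a,v]=-[b,v]$ lies in both $\CI^+_\fK$ and $x\cdot\CI_\fK^+$. So we
can choose $D$ with $Dv=[a,v]$. By~\eqref{Eq:der}, the element
$g\cdot D\gm=[a-\eta,v]$ lies in both the kernel and the image of $\ad v$, and
therefore vanishes. Thus $Dy_0=0$, and $a-\eta$ lies in the centralizer of $v$, so
it commutes with $y$. Hence $Dy=[a,y]$.

Embed $G$ in some $GL_q$. Then $D(y^i)=ay^i-y^ia$, so that
\[
y^{i+1}=y^i(a+b)=ay^i+y^ib-D(y^i)\qquad(i\ge0).
\]
Choose $\CO_E$-lattices $L'\subset L$ in $E^q$ such that $\CI$ preserves $L$ and
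$x\cdot\CI$ preserves $L'$. The additive group of matrices mapping $L'_\fK$ into
$L_\fK$ contains $1$. It is stable under $D$, under left multiplication by $a$,
and under right multiplication by $b$. By induction it contains every $y^i$. So
the eigenvalues of $y$, which are those of $y_0$, are integral. This is
impossible, since $y_0$ is a non-zero element of $s^{-1}\ft(\fK[s^{-1}])$.
\end{proof}

\end{document}
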